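\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Proof}{\noindent\underbar{Proof}{\hskip 0.1in}}
\newcommand{\dvol}{\,{\rm d}vol}
\newcommand{\dn}{\,{\rm d}^N}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[PERTURBATION OF DOMAIN]{PERTURBATION OF DOMAIN: A CUT-OFF WHICH DOES NOT INCREASE THE ENERGY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Dirichlet Laplacian of a Riemannian manifold satisfies a Hardy inequality with constant $c\geq 1$. Mason, extending work of Davies, proved that removing a boundary layer of width $\ep$ raises each eigenvalue by $O(\ep^{2/c})$. Their proofs depend on boundary decay estimates for the eigenfunctions and their gradients. We give a short proof which needs neither. It uses an explicit cut-off function that does not increase the energy of any function in the form domain. A variant gives the same rate for every $c>0$, and we apply the results to Riemannian metrics which are singular at the boundary.
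\end{abstract}
\subjclass[2020]{35P15, 47A75, 58J50}
\keywords{Laplacian, Hardy inequality, spectral convergence, localisation formula, singular Riemannian metric}
\maketitle

\section{Introduction}

In the paper {\em Perturbation of Domain: Singular Riemannian Metrics}, \cite{M1}, Mason studied how the Dirichlet spectrum of a Riemannian manifold $\Omega$ changes when a thin layer next to the boundary is removed. Write $d$ for the distance to the boundary, and let $\Omega_\ep$ be any open set with
\begin{equation}\label{eqn:domain}
\{x\in\Omega : d(x)>\ep\}\subseteq\Omega_\ep\subseteq\Omega.
\end{equation}
Let $\lambda_n$ and $\lambda_{n,\ep}$ be the Dirichlet eigenvalues of $\Omega$ and $\Omega_\ep$, and let $H_D$ be the Dirichlet Laplacian of $\Omega$. The only assumption on the boundary is that the Hardy inequality
\[
d^{-2}\leq c^2(H_D+a)
\]
holds in the form sense. The main theorem of \cite{M1} states that if $c\geq 1$ then
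\begin{equation}\label{eqn:rate}
0\leq\lambda_{n,\ep}-\lambda_n\leq c_n\ep^{2/c}
\end{equation}
for all small $\ep>0$. The purpose of this paper is to give a simpler proof.

Estimates of this kind go back to Davies \cite{ESB}. Pang \cite{P97} found the sharp power for the first eigenvalue of a simply connected plane region, and Davies \cite{SBEO} proved (\ref{eqn:rate}) for $c\geq 2$. Mason needed smaller values of $c$ in order to treat the singular metrics introduced in \cite{RMFB}, and showed in \cite{M2} that the power is optimal for such a metric on the disc. Related results concern fourth order operators \cite{B} and outer perturbations \cite{CGI}.

The proofs in \cite{SBEO} and \cite{M1} have four steps. Weighted operator norms are bounded using the operator monotonicity of fractional powers. This gives an $L^2$ boundary decay estimate for the eigenfunctions. A second weight then gives a decay estimate for their gradients. Finally the eigenfunctions are multiplied by a piecewise linear cut-off, and the two estimates control the increase in energy.

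We dispense with the first three steps by changing the cut-off to
\[
\mu:=\max\left\{\frac{d^{2/c}-\ep^{2/c}}{d^{2/c}+\ep^{2/c}},\,0\right\}.
\]
Multiplication by $\mu$ does not increase the quadratic form of $H_D+a$ at all, because the Hardy inequality for the discarded part $\sqrt{1-\mu^2}\,f$ pays for the whole cost of cutting off $f$. It remains only to estimate the loss of $L^2$ norm, and this is $O(\ep^{2/c})$ by Jensen's inequality. The eigenvalue equation is never used. We do not recover the decay estimates of \cite{SBEO,M1}, which have other applications.

Two ideas are borrowed. One is the IMS localisation formula, \cite[Section 3.1]{CFKS}. The other is Davies' device of applying the Hardy inequality after multiplying by the weight $\max\{d,\ep\}^{-1/c}$, whose logarithmic gradient is dominated by $1/(cd)$; see \cite[Section 3]{SBEO}. Our contribution is to make a weight of this type and the cut-off the two members of one partition of unity. We have not found this combination in the literature.

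The proof of (\ref{eqn:rate}) is in Section \ref{sect:main} and requires only Section \ref{sect:laplacian}. Sections \ref{sect:singular} and \ref{sect:hardy} verify its hypothesis for the singular metrics, so that this application is also self-contained. Section \ref{sect:small} removes the restriction $c\geq 1$.

\section{The Basic Model}

\subsection{The Laplacian}\label{sect:laplacian}

Let $\Omega$ be a manifold with a continuous Riemannian metric. Let $d$ be a positive, locally Lipschitz function on $\Omega$ with $|\nabla d|\leq 1$ almost everywhere, for example the distance to the boundary. There is no loss in taking all functions to be real. We put
\[
\|f\|^2:=\int_\Omega f^2\dvol,\qquad Q(f):=\int_\Omega|\nabla f|^2\dvol,\qquad Q_a(f):=Q(f)+a\|f\|^2.
\]
For open $U\subseteq\Omega$, the space $W^{1,2}_0(U)$ is the closure of $C_c^\infty(U)$ in the norm $Q_1^{1/2}$. It contains every Lipschitz function with compact support in $U$. We use the variational formula
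\begin{equation}\label{eqn:minmax}
\lambda_n(U):=\inf_L\ \max\{Q(f):f\in L,\ \|f\|=1\},
\end{equation}
where $L$ runs over the $n$-dimensional subspaces of $W^{1,2}_0(U)$. These numbers are the Dirichlet eigenvalues when the spectrum is discrete, but we need not assume that it is. With $\Omega_\ep$ as in (\ref{eqn:domain}), we write $\lambda_n:=\lambda_n(\Omega)$ and $\lambda_{n,\ep}:=\lambda_n(\Omega_\ep)$. Clearly $\lambda_n\leq\lambda_{n,\ep}$.

\begin{definition}
We say that $\Omega$ satisfies the {\em Hardy inequality} with constants $c>0$ and $a\in\mathbb{R}$ if
\begin{equation}\label{eqn:hi}
\int_\Omega\frac{f^2}{d^2}\dvol\leq c^2Q_a(f)\qquad\text{for all }f\in W^{1,2}_0(\Omega).
\end{equation}
\end{definition}

As in \cite[Section 6]{M1}, $c$ will always be a constant for which (\ref{eqn:hi}) holds. The following fact is standard.

\begin{lemma}\label{lem:domain}
Let $u\geq 0$ be locally Lipschitz, with $u$ and $|\nabla u|$ bounded, and let $f\in W^{1,2}_0(\Omega)$. Then $uf\in W^{1,2}_0(\Omega)$. If $u=0$ on $\{d\leq\ep\}$ then $uf\in W^{1,2}_0(\Omega_\ep)$.
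\end{lemma}

\Proof Multiplication by $u$ is bounded for the norm $Q_1^{1/2}$, so we may assume that $f\in C_c^\infty(\Omega)$. Then $uf$ is Lipschitz with compact support. In the second case the functions $(u-\delta)_+f$ have compact support in $\Omega_\ep$ and converge to $uf$ in this norm as $\delta\to0+$. \qed

\subsection{Singular Metrics}\label{sect:singular}

The motivating example is a bounded region $\Omega\subset\mathbb{R}^N$ with $C^2$ boundary and metric
\begin{equation}\label{eqn:metric}
ds^2=\sigma^{-2\gamma}(dx_1^2+\dots+dx_N^2),\qquad 0\leq\gamma<1,
\end{equation}
where $\sigma$ is the Euclidean distance to $\partial\Omega$. In \cite{M1} it is also assumed that $N\gamma<1$. We mark Euclidean operations by a subscript $E$, so that $|\nabla f|=\sigma^\gamma|\nabla_Ef|_E$ and ${\rm d}vol=\sigma^{-N\gamma}\dn x$. The Riemannian distance to the boundary is
\[
d=\frac{\sigma^{1-\gamma}}{1-\gamma}.
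\]
Indeed, the right side vanishes at the boundary and has Riemannian gradient of length at most $1$, so it is a lower bound for the length of any path to the boundary. Equality holds for the straight segment to a nearest boundary point.

\section{The Hardy Inequality}\label{sect:hardy}

The next theorem is proved in \cite[Section 4]{M1} for $N\gamma<1$, and the case $\gamma=0$ is due to Brezis and Marcus \cite{BM}. We use the classical method described in \cite[Section 3]{ROHI}, in its vector field form.

\begin{theorem}\label{thm:hardy}
For the metric (\ref{eqn:metric}), inequality (\ref{eqn:hi}) holds for some $a$ with
\[
c=\frac{2(1-\gamma)}{1+(N-2)\gamma}.
\]
\end{theorem}

\Proof Put $\beta:=(N-2)\gamma$ and $\alpha:=(1+\beta)/2>0$. Near the boundary $\sigma$ is $C^2$, with $|\nabla_E\sigma|_E=1$ and $|\Delta_E\sigma|\leq M$ for some $M$; see \cite[Section 14.6]{GT}. Let $X$ be a $C^1$ vector field which equals $h(\sigma)\nabla_E\sigma$ near the boundary, where $h(t):=\alpha(t^{-1}-M)$, and which vanishes outside a collar on which $\sigma$ is $C^2$. For $f\in C_c^\infty(\Omega)$, integration by parts gives
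\[
0\leq\int_\Omega|\nabla_Ef-fX|_E^2\,\sigma^{-\beta}\dn x=Q(f)+\int_\Omega Wf^2\sigma^{-\beta}\dn x,
\]
where $W:=|X|_E^2+\sigma^\beta\,{\rm div}_E(\sigma^{-\beta}X)$. Close to the boundary $h(\sigma)>0$, so
\[
W\leq h^2+h'-\beta h/\sigma+Mh=-\alpha^2\sigma^{-2}+\alpha(\alpha-1)M^2.
\]
Since $W$ is continuous, $W\leq C-\alpha^2\sigma^{-2}$ throughout $\Omega$ for some $C>0$. Now $\sigma^{-\beta}\dn x=\sigma^{2\gamma}\dvol$ and $\alpha^2\sigma^{2\gamma-2}=c^{-2}d^{-2}$. This gives (\ref{eqn:hi}) for such $f$, with $a:=C\sup\sigma^{2\gamma}$. The general case follows by density and Fatou's lemma. \qed

\medskip
For these metrics the spectrum is discrete. By (\ref{eqn:hi}), a bounded subset of $W^{1,2}_0(\Omega)$ has uniformly small $L^2$ norm on $\{d<\delta\}$ when $\delta$ is small, and Rellich's theorem applies on the rest of $\Omega$.

\section{Boundary Perturbation}\label{sect:main}

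We return to the general setting of Section \ref{sect:laplacian} and assume (\ref{eqn:hi}). We begin with the IMS formula for a particular partition of unity.

\begin{lemma}\label{lem:ims}
Let $\rho\geq0$ be locally Lipschitz with bounded gradient, and put $\mu:=\tanh\rho$ and $\nu:=\sech\rho$. Then for all $f\in W^{1,2}_0(\Omega)$
\begin{equation}\label{eqn:ims}
Q_a(\mu f)+Q_a(\nu f)=Q_a(f)+\int_\Omega|\nabla\rho|^2(\nu f)^2\dvol.
\end{equation}
\end{lemma}

\Proof We have $\mu^2+\nu^2=1$, and hence $\mu\nabla\mu+\nu\nabla\nu=0$. Therefore
\[
|\nabla(\mu f)|^2+|\nabla(\nu f)|^2=|\nabla f|^2+(|\nabla\mu|^2+|\nabla\nu|^2)f^2.
\]
Since $\nabla\mu=\nu^2\nabla\rho$ and $\nabla\nu=-\mu\nu\nabla\rho$, the bracket equals $\nu^2|\nabla\rho|^2$. Add $a(\mu f)^2+a(\nu f)^2=af^2$ and integrate. \qed

\medskip
The choice $\rho:=c^{-1}\log\max\{d/\ep,1\}$ gives the cut-off of the introduction and proves the main theorem.

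\begin{theorem}\label{thm:main}
Suppose that (\ref{eqn:hi}) holds with $c\geq1$, and put $\kappa(t):=4(c^2\ep^2t)^{1/c}$. If $\kappa(\lambda_n+a)<1$ then
\begin{equation}\label{eqn:main}
\lambda_{n,\ep}+a\leq\frac{\lambda_n+a}{1-\kappa(\lambda_n+a)}.
\end{equation}
In particular, as soon as $\ep$ is so small that $\kappa(\lambda_n+a)\leq1/2$,
\[
0\leq\lambda_{n,\ep}-\lambda_n\leq 8c^{2/c}(\lambda_n+a)^{1+1/c}\,\ep^{2/c}.
\]
\end{theorem}

\Proof Take $\rho$ as above, and let $f\in W^{1,2}_0(\Omega)$ with $\|f\|=1$. By Lemma \ref{lem:domain}, $\mu f\in W^{1,2}_0(\Omega_\ep)$ and $\nu f\in W^{1,2}_0(\Omega)$.

Since $|\nabla\rho|\leq1/(cd)$, the Hardy inequality for $\nu f$ shows that the integral in (\ref{eqn:ims}) is at most $Q_a(\nu f)$. Hence
\begin{equation}\label{eqn:energy}
Q_a(\mu f)\leq Q_a(f).
\end{equation}
Next, $\nu\leq2e^{-\rho}\leq2(\ep/d)^{1/c}$, and $t\mapsto t^{1/c}$ is concave. Jensen's inequality for the probability measure $f^2\dvol$ and the Hardy inequality for $f$ give
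\begin{equation}\label{eqn:norm}
1-\|\mu f\|^2=\|\nu f\|^2\leq4\left(\ep^2\int_\Omega\frac{f^2}{d^2}\dvol\right)^{1/c}\leq\kappa(Q_a(f)).
\end{equation}

Let $t>\lambda_n+a$ satisfy $\kappa(t)<1$. By (\ref{eqn:minmax}) there is an $n$-dimensional subspace $L$ of $W^{1,2}_0(\Omega)$ whose unit vectors satisfy $Q_a(f)\leq t$. For these vectors (\ref{eqn:energy}) and (\ref{eqn:norm}) give $Q_a(\mu f)\leq t$ and $\|\mu f\|^2\geq1-\kappa(t)>0$. Thus $\mu L$ is an $n$-dimensional subspace of $W^{1,2}_0(\Omega_\ep)$, and
\[
\lambda_{n,\ep}+a\leq\frac{t}{1-\kappa(t)}.
\]
Letting $t$ decrease to $\lambda_n+a$ proves (\ref{eqn:main}). The last statement follows because $(1-\kappa)^{-1}\leq1+2\kappa$ for $0\leq\kappa\leq1/2$. \qed

\begin{remark}
The constant has the same dependence on $\lambda_n$ as the one produced by the proof in \cite{M1}. No distinction is needed between the cases $c\geq2$ and $1\leq c<2$.
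\end{remark}

\begin{corollary}\label{cor:main}
For the metric (\ref{eqn:metric}) with $N\gamma\leq1$ there are constants $c_n$ such that
\[
0\leq\lambda_{n,\ep}-\lambda_n\leq c_n\ep^{(1+(N-2)\gamma)/(1-\gamma)}
\]
for all small $\ep>0$.
\end{corollary}

\Proof The constant in Theorem \ref{thm:hardy} satisfies $c\geq1$ exactly when $N\gamma\leq1$, so Theorem \ref{thm:main} applies. \qed

\section{Small Hardy Constants}\label{sect:small}

The condition $c\geq1$ was used only for Jensen's inequality. We can avoid it, and so go beyond \cite{M1}, by letting $\rho$ depend on the energy level $t$. The function below is a lower bound for the Agmon distance \cite{A} from $\{d\leq\ep\}$ associated with the potential $(cd)^{-2}-t$.

\begin{theorem}\label{thm:all}
Suppose that (\ref{eqn:hi}) holds with any $c>0$, and let
\[
c_n>4(ec)^{2/c}(\lambda_n+a)^{1+1/c}.
\]
Then $\lambda_{n,\ep}-\lambda_n\leq c_n\ep^{2/c}$ for all small $\ep>0$.
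\end{theorem}

\Proof Put
\[
t:=\lambda_n+a+c_n\ep^{2/c},\qquad r:=\frac{1}{c\sqrt t},\qquad k:=4(e\ep/r)^{2/c}.
\]
We have $kt=4(ec)^{2/c}t^{1+1/c}\ep^{2/c}$. So for small $\ep$ we have $\ep<r$ and $kt<c_n\ep^{2/c}$, and the second inequality says that $(1-k)t>\lambda_n+a$. We apply Lemma \ref{lem:ims} with
\[
\rho:=\frac1c\int_\ep^{\max\{d,\ep\}}\left(\frac1s-\frac1r\right)_+ds.
\]
On $\{d<r\}$ we have $|\nabla\rho|^2\leq c^{-2}(d^{-1}-r^{-1})^2\leq(cd)^{-2}-t$. On $\{d\geq r\}$ we have $\nabla\rho=0$ and $\rho\geq c^{-1}(\log(r/\ep)-1)$, so that $\nu^2\leq4e^{-2\rho}\leq k$. Therefore, almost everywhere in $\Omega$,
\[
\left(|\nabla\rho|^2+t-(cd)^{-2}\right)\nu^2\leq kt.
\]
Subtract $t\|\mu f\|^2+t\|\nu f\|^2=t\|f\|^2$ from (\ref{eqn:ims}) and apply (\ref{eqn:hi}) to $\nu f$. This gives
\[
Q_a(\mu f)-t\|\mu f\|^2\leq Q_a(f)-(1-k)t\|f\|^2.
\]
By (\ref{eqn:minmax}) the right side is negative for all non-zero $f$ in some $n$-dimensional subspace $L$ of $W^{1,2}_0(\Omega)$. In particular $\mu f\neq0$ for these $f$. Hence $\mu L$ is an $n$-dimensional subspace of $W^{1,2}_0(\Omega_\ep)$, and $\lambda_{n,\ep}+a<t$. \qed

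\medskip
Together with Theorem \ref{thm:hardy}, this extends Corollary \ref{cor:main} to the whole range $0\leq\gamma<1$, which includes manifolds of infinite volume.

\end{document}
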